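\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[The $su(1,1)$ current algebra and exponential vectors]{One proof for three representations of the $su(1,1)$ current algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
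Floreani, Jansen and Wagner represented the $su(1,1)$ current algebra in extended Fock space, on functionals of a Gamma random measure, and on functionals of a Pascal point process. We give a single short proof of their three theorems, in the original generality. It rests on two identities for exponential vectors that read the same in all three models. The commutation relations and the adjointness relations then take one computation each, and the Laguerre and Meixner polynomials appear as Taylor coefficients. The same identities yield the action of the associated unitaries and the Baker-Campbell-Hausdorff formula.

\medskip
\noindent\emph{MSC2020:} 81R10; 33C45; 60G57; 60H40

\medskip
\noindent\emph{Keywords:} current algebras; exponential vectors; generating functions; Gamma random measure; Pascal point process
\end{abstract}

\maketitle

\section{Introduction}

Dualities between Markov processes often come from a Lie algebra that acts in two different ways. For models of energy transport on a lattice the algebra is $su(1,1)$, with one copy per site \cite{GKRV}. In the continuum, sites give way to test functions and one arrives at the $su(1,1)$ current algebra. Floreani, Jansen and Wagner \cite{FJW} constructed three representations of it, two of which contain generators of branching and birth-death processes.

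Their proof checks the axioms model by model. Adjointness is derived in the first model from a recursion for the measures that define the extended Fock space, in the second from an integration by parts formula based on the Mecke equation, and in the third from the Papangelou kernel computed in \cite{FJW2}. The commutators are also worked out three times.

A single site shows why one may hope for less work. Fix $a>0$ and consider the operators
\[
 k^+f(n)=nf(n-1),\quad k^0f(n)=\bigl(n+\tfrac a2\bigr)f(n),\quad k^-f(n)=(a+n)f(n+1).
\]
On the geometric sequence $f(n)=u^n$ they act as
\begin{equation}\label{eq:onesite}
 \partial_u,\qquad u\partial_u+\tfrac a2,\qquad u^2\partial_u+au,
\end{equation}
and the brackets of these first-order operators are evident. We show that in each of the three continuum models there is a family of vectors $\cE_u$, indexed by a function $u$, on which the operators act as in \eqref{eq:onesite} (Lemma~\ref{lem:action}). Moreover the scalar products $\la\cE_u,\cE_z\ra$ do not depend on the model (Lemma~\ref{lem:kernel}). After that, the axioms have to be checked only once. The only probabilistic input is independence and the Laplace transforms of the Gamma and negative binomial distributions.

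The ingredients have a long history. The operators \eqref{eq:onesite} are those of the holomorphic discrete series \cite{Bargmann}. The kernel in Lemma~\ref{lem:kernel} goes back to Boukas \cite{Boukas}; see Accardi, Dhahri and Skeide \cite{ADS} for its role in the square of white noise. Feinsilver, Kocik and Schott \cite{FKS} read off representations of finite-dimensional Lie algebras from scalar products of coherent states, and our argument follows the same idea. In one variable, generating functions are used in \cite[Section~4]{FJW} to identify the operators.

The closest earlier work, apart from \cite{FJW}, is that of Lytvynov. The infinite-dimensional generating functions \eqref{eq:E} are, up to normalization, those of \cite{Lyt03}; for the Gamma case see also \cite{KSSU,KL}. In \cite{Lyt03} the isomorphism with extended Fock space is built first, by the projection spectral theorem, for smooth test functions and a non-atomic measure on a manifold. The generating function then serves to transport creation and annihilation operators. The commutation relations in Fock space are stated in \cite{Lyt04} as the outcome of a direct computation; see also \'Sniady \cite{Sniady} and Accardi, Franz and Skeide \cite{AFS}. Our contribution is to start from the generating functions and to observe that nothing else is needed. In particular, the isomorphisms between the models come out as a by-product. No result of the articles just cited is used in the proofs.

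Section~\ref{sec:prelim} fixes the definitions and Section~\ref{sec:results} states the five theorems of \cite{FJW}. Section~\ref{sec:uni} recalls two generating functions in one variable. The three representation theorems are proven in Sections~\ref{sec:exp} and~\ref{sec:reps}, and the two theorems on unitaries in Section~\ref{sec:unitary}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Current algebra}
Let $(\X,\mathcal X)$ be a Borel space with a $\sigma$-finite measure $\alpha$, which may have atoms. We write $\nu(f)=\int f\,\dd\nu$. For $B\in\mathcal X$ with $\alpha(B)<\infty$, let $\cC_B$ be the Banach space of bounded measurable functions $\X\to\C$ that vanish outside $B$, with the supremum norm. The algebra $\cC$ of test functions is the union of the spaces $\cC_B$. Scalar products are antilinear in the first argument.

\begin{definition}[{\cite[Definition~2.1]{FJW}}]\label{def:rep}
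Operators $k^\pm(\varphi),k^0(\varphi)$, $\varphi\in\cC$, in a Hilbert space form a \emph{Fock representation of the $su(1,1)$ current algebra} with vacuum $\Psi$ if the following conditions hold.
\begin{enumerate}[(i)]
\item They share a dense domain $\cD$ and leave it invariant.
\item The maps $k^+$ and $k^0$ are linear and the map $k^-$ is antilinear.
\item Operators with the same superscript commute, and
\begin{gather*}
 [k^-(\varphi),k^+(\theta)]=2k^0(\bar\varphi\theta),\\
 [k^0(\varphi),k^+(\theta)]=k^+(\varphi\theta),\qquad
 [k^0(\varphi),k^-(\theta)]=-k^-(\bar\varphi\theta).
\end{gather*}
\item $\la f,k^0(\varphi)g\ra=\la k^0(\bar\varphi)f,g\ra$ and $\la f,k^+(\varphi)g\ra=\la k^-(\varphi)f,g\ra$ for $f,g\in\cD$.
\item $\Psi$ is a unit vector in $\cD$ that is annihilated by every $k^-(\varphi)$.
\item The vectors $k^+(\varphi_1)\cdots k^+(\varphi_n)\Psi$, $n\geq0$, span a dense subspace.
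\end{enumerate}
\end{definition}

\subsection{A compact form of the axioms}
Set
\[
 T_0(\varphi)=k^+(\varphi),\qquad T_1(\varphi)=k^0(\varphi),\qquad T_2(\varphi)=k^-(\bar\varphi).
\]
Then (iii) and (iv) say that, for $j,k\in\{0,1,2\}$,
\begin{align}
 [T_j(\varphi),T_k(\theta)]&=(j-k)\,T_{j+k-1}(\varphi\theta),\label{eq:comm}\\
 \la f,T_j(\varphi)g\ra&=\la T_{2-j}(\bar\varphi)f,g\ra.\label{eq:adj}
\end{align}
Here and below, a term with coefficient zero is read as zero.

\section{Main results}\label{sec:results}

The theorems in this section are Theorems 3.2, 3.3, 3.4, 3.7 and 3.9 of \cite{FJW}, in this order. Since we treat the models together, we use the letters $k^\#$, $\cD$, $\Psi$ for all of them.

\subsection{Extended Fock space}
For a permutation $\sigma\in\mathfrak S_n$ with $|\sigma|$ cycles and a function $f$ on $\X^n$, let $f^\sigma$ be the function on $\X^{|\sigma|}$ that results from giving all coordinates in a cycle the same value. The formula
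\[
 \int f\,\dd\lambda_n=\sum_{\sigma\in\mathfrak S_n}\int f^\sigma\,\dd\alpha^{\otimes|\sigma|}\qquad(f\geq0)
\]
defines a symmetric measure $\lambda_n$ on $\X^n$. Let $\X^0$ be a single point of $\lambda_0$-mass one. The extended Fock space $\mathfrak F$ is the space of symmetric functions in
\[
 L^2\Bigl(\,\bigsqcup_{n\geq0}\X^n,\ \sum_{n\geq0}\frac{1}{n!}\lambda_n\Bigr).
\]
Let $\Psi$ be the indicator of $\X^0$, and let $\cD$ be the span of $\Psi$ and the symmetrized products $\varphi_1\otimes_{\mathrm s}\cdots\otimes_{\mathrm s}\varphi_n$ of test functions. For $\boldsymbol x=(x_1,\dots,x_n)$, put
\begin{align*}
 k^+(\varphi)f(\boldsymbol x)&=\sum_{i=1}^n\varphi(x_i)f(x_1,\dots,x_{i-1},x_{i+1},\dots,x_n),\\
 k^0(\varphi)f(\boldsymbol x)&=\Bigl(\sum_{i=1}^n\varphi(x_i)+\tfrac12\alpha(\varphi)\Bigr)f(\boldsymbol x),\\
 k^-(\bar\varphi)f(\boldsymbol x)&=\sum_{i=1}^n\varphi(x_i)f(\boldsymbol x,x_i)+\int\varphi(y)f(\boldsymbol x,y)\,\alpha(\dd y).
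\end{align*}

\begin{theorem}\label{thm:fock}
These operators form a Fock representation in $\mathfrak F$ with domain $\cD$ and vacuum $\Psi$.
\end{theorem}

\begin{remark}
The displayed definition of $k^-$ in \cite{FJW} has a factor $n+1$ in front of the integral. This is a misprint: the factor is absent from the tensor product formulas and from the proof given there. With it, (iv) would fail for $f=k^+(\varphi)^2\Psi$, $g=k^+(\varphi)\Psi$, $\varphi=\one_B$ and $a=\alpha(B)>0$, the two sides being $2a(a+1)$ and $2a(2a+1)$.
\end{remark}

\subsection{Unitaries and the Baker-Campbell-Hausdorff formula}
For $u\in\cC$ with $\|u\|_\infty<1$, the \emph{exponential vector} $\cE_u\in\mathfrak F$ is
\begin{equation}\label{eq:EFock}
 \cE_u(x_1,\dots,x_n)=u(x_1)\cdots u(x_n).
\end{equation}
Given $\xi\in\cC$, set $v=\frac{\xi}{|\xi|}\tanh|\xi|$ and $w=-2\log\cosh|\xi|$, with $\xi/|\xi|=0$ where $\xi=0$. Exponentials of $k^0$ are multiplication operators, and $\log$ is the principal branch.

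\begin{theorem}\label{thm:group}
The operator $k^+(\xi)-k^-(\xi)$ is essentially skew-adjoint on $\cD$, so its closure has a unitary exponential. For $z\in\cC$ with $\|z\|_\infty<1$ and real-valued $\theta\in\cC$,
\begin{align}
 \e^{k^+(\xi)-k^-(\xi)}\cE_z&=\exp\Bigl(\tfrac12\alpha(w)-\alpha\bigl(\log(1+\bar vz)\bigr)\Bigr)\,\cE_{(z+v)/(1+\bar vz)},\label{eq:group}\\
 \e^{2\mathrm ik^0(\theta)}\cE_z&=\e^{\mathrm i\alpha(\theta)}\,\cE_{\exp(2\mathrm i\theta)z}.\label{eq:rot}
\end{align}
\end{theorem}

\begin{theorem}\label{thm:bch}
For $\xi\in\cC$ and $f\in\cD$,
\[
 \e^{k^+(\xi)-k^-(\xi)}f=\e^{k^+(v)}\,\e^{k^0(w)}\,\e^{-k^-(v)}f.
\]
On the right, the series for $\e^{-k^-(v)}$ terminates and the series for $\e^{k^+(v)}$ converges absolutely in norm.
\end{theorem}

\subsection{Gamma random measure and Laguerre polynomials}
Let $\rho_\alpha$ be the law of the Gamma random measure $\mu$, on the space of $s$-finite measures with the $\sigma$-algebra generated by the masses $\mu(B)$. Thus disjoint sets have independent masses, and $\mu(B)$ has density $y^{a-1}\e^{-y}/\Gamma(a)$ if $a=\alpha(B)\in(0,\infty)$. If $\alpha(B)\in\{0,\infty\}$, then $\mu(B)=\alpha(B)$ almost surely.

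Let $\cD\subset L^2(\rho_\alpha)$ consist of the polynomials in the variables $\mu(\varphi)$, $\varphi\in\cC$. With $\nabla_x^kF(\mu)=\frac{\dd^k}{\dd t^k}F(\mu+t\delta_x)|_{t=0}$, put
\begin{align*}
 k^+(\varphi)F&=\int\varphi(x)\nabla_x^2F\,\mu(\dd x)+\int\varphi(x)\nabla_xF\,(\alpha-2\mu)(\dd x)+\bigl(\mu(\varphi)-\alpha(\varphi)\bigr)F,\\
 k^0(\varphi)F&=-\int\varphi(x)\nabla_x^2F\,\mu(\dd x)-\int\varphi(x)\nabla_xF\,(\alpha-\mu)(\dd x)+\tfrac12\alpha(\varphi)F,\\
 k^-(\bar\varphi)F&=\int\varphi(x)\nabla_x^2F\,\mu(\dd x)+\int\varphi(x)\nabla_xF\,\alpha(\dd x).
\end{align*}
The Laguerre polynomials $\mathscr L_n^{(a-1)}$ are the monic orthogonal polynomials of the Gamma distribution with shape $a$.

\begin{theorem}\label{thm:gamma}
These operators form a Fock representation in $L^2(\rho_\alpha)$ with domain $\cD$ and vacuum $\Psi=\one$. For disjoint $B_1,\dots,B_\ell$ with $0<\alpha(B_i)<\infty$ and $n_1,\dots,n_\ell\in\N$, almost surely
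\[
 k^+(\one_{B_1})^{n_1}\cdots k^+(\one_{B_\ell})^{n_\ell}\one(\mu)=\prod_{i=1}^\ell\mathscr L_{n_i}^{(\alpha(B_i)-1)}\bigl(\mu(B_i)\bigr).
\]
\end{theorem}

\subsection{Pascal point process and Meixner polynomials}
Fix $p\in(0,1)$ and let $c=1/\sqrt p-\sqrt p$. The law $\rho_{p,\alpha}$ of the Pascal point process $\eta$ lives on the finite or countable sums of Dirac measures. It is defined like $\rho_\alpha$, with the Gamma density replaced by the negative binomial weights $(1-p)^a\,a(a+1)\cdots(a+n-1)\,p^n/n!$, $n\in\N_0$. The monic orthogonal polynomials for these weights are the Meixner polynomials $\mathcal M_n(\,\cdot\,;a,p)$.

Let $\cD$ consist of the polynomials in the variables $\eta(\varphi)$, $\varphi\in\cC$. With $\mathrm D_x^\pm F(\eta)=F(\eta\pm\delta_x)-F(\eta)$, put
\begin{align*}
 k^+(\varphi)F&=\frac pc\int\varphi(x)F(\eta+\delta_x)\,(\alpha+\eta)(\dd x)+\frac1{cp}\int\varphi(x)F(\eta-\delta_x)\,\eta(\dd x)\\
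 &\qquad-\frac1c\bigl(2\eta(\varphi)+\alpha(\varphi)\bigr)F,\\
 k^0(\varphi)F&=-\frac{\sqrt p}c\int\varphi(x)\mathrm D_x^+F\,(\alpha+\eta)(\dd x)-\frac1{c\sqrt p}\int\varphi(x)\mathrm D_x^-F\,\eta(\dd x)+\tfrac12\alpha(\varphi)F,\\
 k^-(\bar\varphi)F&=\frac1c\int\varphi(x)\mathrm D_x^+F\,(\alpha+\eta)(\dd x)+\frac1c\int\varphi(x)\mathrm D_x^-F\,\eta(\dd x).
\end{align*}

\begin{theorem}\label{thm:pascal}
These operators form a Fock representation in $L^2(\rho_{p,\alpha})$ with domain $\cD$ and vacuum $\Psi=\one$. For $B_i$ and $n_i$ as in Theorem~\ref{thm:gamma}, almost surely
\[
 k^+(\one_{B_1})^{n_1}\cdots k^+(\one_{B_\ell})^{n_\ell}\one(\eta)=\prod_{i=1}^\ell c^{n_i}\mathcal M_{n_i}\bigl(\eta(B_i);\alpha(B_i),p\bigr).
\]
\end{theorem}

\section{The univariate case: two generating functions}\label{sec:uni}

Define a number $s$ and two functions $h,\chi$, holomorphic near $0$, by
\begin{align*}
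 &\text{Gamma:}& s&=1,& h(u)&=\frac u{1+u},& \chi(t)&=1-t,\\
 &\text{Pascal:}& s&=\sqrt p,& h(u)&=\log\frac{1+u/s}{1+su},& \chi(t)&=\frac{1-p\,\e^t}{1-p}.
\end{align*}
If $Y$ has the Gamma or the negative binomial distribution with shape $a$, then $\E[\e^{tY}]=\chi(t)^{-a}$ for small $t\in\C$. In both cases
\begin{equation}\label{eq:chi}
 \chi\bigl(h(u)+h(z)\bigr)=\frac{1-uz}{(1+su)(1+sz)}.
\end{equation}
In the first case this is immediate, and in the second it is the identity $(1+su)(1+sz)-(s+u)(s+z)=(1-p)(1-uz)$. Now expand
\begin{equation}\label{eq:gen}
 G_u(y;a):=(1+su)^{-a}\,\e^{yh(u)}=\sum_{n\geq0}\frac{u^n}{n!}\,q_n(y;a).
\end{equation}
Since $h(0)=0$, the coefficient $q_n$ is a real polynomial in $y$ with leading term $h'(0)^ny^n$, where $h'(0)=1$ or $c$, respectively. By \eqref{eq:chi}, $\E[G_u(Y;a)G_z(Y;a)]=(1-uz)^{-a}$. This contains no term $u^mz^n$ with $m\neq n$, so the $q_n$ are orthogonal. We have recovered the classical formulas
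\begin{equation}\label{eq:q}
 q_n(y;a)=\mathscr L_n^{(a-1)}(y)\quad\text{(Gamma)},\qquad q_n(y;a)=c^n\mathcal M_n(y;a,p)\quad\text{(Pascal)}.
\end{equation}

\section{Proofs}

\subsection{Two identities for exponential vectors}\label{sec:exp}
In Fock space, $\cE_u$ is given by \eqref{eq:EFock}. In the other two models we write $\omega$ for $\mu$ or $\eta$ and set
\begin{equation}\label{eq:E}
 \cE_u(\omega)=\exp\Bigl(\omega\bigl(h(u)\bigr)-\alpha\bigl(\log(1+su)\bigr)\Bigr).
\end{equation}
In all three models $\cE_0=\Psi$. Each computation below involves finitely many test functions, so we may assume that they lie in one space $\cC_B$. The parameters $u,z$ range over a ball $\{\|u\|_\infty<r\}$ of $\cC_B$, where $r=1$ in Fock space and $r>0$ is sufficiently small otherwise. We only consider measures with $\omega(B)<\infty$. This condition holds almost surely and is not affected by adding or removing a point mass.

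\begin{lemma}\label{lem:kernel}
In all three models, $\la\cE_u,\cE_z\ra=\exp\bigl(-\alpha(\log(1-\bar uz))\bigr)$.
\end{lemma}

\begin{proof}
In Fock space, let $\psi=\bar uz$. A permutation with $m_k$ cycles of length $k$, $k\geq1$, contributes $\prod_k\alpha(\psi^k)^{m_k}$ to $\lambda_n(\psi^{\otimes n})$, and there are $n!/\prod_kk^{m_k}m_k!$ such permutations. Hence, with absolute convergence,
\[
 \la\cE_u,\cE_z\ra=\prod_{k\geq1}\sum_{m\geq0}\frac1{m!}\Bigl(\frac{\alpha(\psi^k)}k\Bigr)^m=\exp\bigl(-\alpha(\log(1-\psi))\bigr).
\]
In the other two models, $\E[\e^{\omega(f)}]=\exp(-\alpha(\log\chi(f)))$ for small $f\in\cC_B$. This holds for simple $f$ by independence, and in general by uniform approximation and dominated convergence, since $\e^{\varepsilon\omega(B)}$ is integrable for small $\varepsilon>0$. Take $f=h(\bar u)+h(z)$ and use \eqref{eq:chi}.
\end{proof}

Let $\partial_\psi$ denote the derivative with respect to $u$ in the direction $\psi\in\cC_B$. Such derivatives may be moved freely, for two routine reasons.

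First, $u\mapsto\cE_u$ is holomorphic pointwise. On each ball $\|u\|_\infty\leq r'<r$ it has a square-integrable majorant, namely $\cE_{r'\one_B}$ in Fock space and a multiple of $\e^{\varepsilon\omega(B)}$ otherwise. By Cauchy's estimates it is therefore holomorphic in norm, with the same derivatives.

Second, the formulas that define $T_j(\varphi)$ make sense pointwise for $\cE_u$ and its derivatives. At a fixed $\boldsymbol x$ or $\omega$ they consist of evaluations, of $t$-derivatives of $\cE_u(\mu+t\delta_x)=\e^{th(u(x))}\cE_u(\mu)$, and of integrals over $x\in B$ against finite measures. The integrands are holomorphic in $u$ and, locally in $u$, uniformly bounded. Hence $T_j(\varphi)$ commutes with derivatives of any order in $u$.

\begin{lemma}\label{lem:action}
In all three models, $T_j(\varphi)\cE_u=L_j(\varphi)\cE_u$ for $j=0,1,2$, where
\[
 L_j(\varphi)=\partial_{\varphi u^j}+\tfrac j2\,\alpha(\varphi u^{j-1})
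\]
is a differential operator in the variable $u$.
\end{lemma}

\begin{proof}
\emph{Fock space.} We have $\partial_{\varphi u^j}\cE_u(\boldsymbol x)=\sum_i\varphi(x_i)u(x_i)^j\prod_{l\neq i}u(x_l)$. This is the sum over $i$ in the definition of $T_j(\varphi)\cE_u$. The remaining terms are $0$, $\frac12\alpha(\varphi)\cE_u$ and $\alpha(\varphi u)\cE_u$, as required.

For the other models put $P=1/(1+su)$. Differentiating \eqref{eq:E} gives
\begin{equation}\label{eq:LE}
 \frac{L_j(\varphi)\cE_u}{\cE_u}=\omega\bigl(\varphi u^jh'(u)\bigr)+\alpha(\varphi\beta_j),\qquad(\beta_0,\beta_1,\beta_2)=\bigl(-sP,\ \tfrac12-suP,\ uP\bigr).
\end{equation}

\emph{Gamma.} Each derivative $\nabla_x$ multiplies $\cE_u$ by $f(x)$, where $f=h(u)$. So
\begin{align*}
 T_0(\varphi)\cE_u/\cE_u&=\mu\bigl(\varphi(1-f)^2\bigr)-\alpha\bigl(\varphi(1-f)\bigr),\\
 T_1(\varphi)\cE_u/\cE_u&=\mu\bigl(\varphi f(1-f)\bigr)+\alpha\bigl(\varphi(\tfrac12-f)\bigr),\\
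 T_2(\varphi)\cE_u/\cE_u&=\mu(\varphi f^2)+\alpha(\varphi f).
\end{align*}
This agrees with \eqref{eq:LE}, because $f=uP$, $1-f=P$ and $h'(u)=P^2$.

\emph{Pascal.} Adding or removing a point at $x$ multiplies $\cE_u$ by $g(x)^{\pm1}$, where $g=(1+u/s)/(1+su)$. With $Q=1/(s+u)$,
\[
 g-1=cuP,\quad g^{-1}-1=-csuQ,\quad pg-1=-csP,\quad(pg)^{-1}-1=cQ.
\]
So
\begin{align*}
 T_0(\varphi)\cE_u/\cE_u&=\eta\bigl(\varphi(Q-sP)\bigr)-\alpha(\varphi sP),\\
 T_1(\varphi)\cE_u/\cE_u&=\eta\bigl(\varphi u(Q-sP)\bigr)+\alpha\bigl(\varphi(\tfrac12-suP)\bigr),\\
 T_2(\varphi)\cE_u/\cE_u&=\eta\bigl(\varphi u(P-sQ)\bigr)+\alpha(\varphi uP).
\end{align*}
This agrees with \eqref{eq:LE}, because $h'(u)=Q-sP$ and $P-sQ=u(Q-sP)$.
\end{proof}

\subsection{The three representations. Proof of Theorems~\ref{thm:fock}, \ref{thm:gamma} and \ref{thm:pascal}}\label{sec:reps}
The density of the domain is a standard fact, which we prove for completeness.

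\begin{lemma}\label{lem:dense}
In all three models, $\cD$ is dense.
\end{lemma}

\begin{proof}
Let $F\perp\cD$. In Fock space, $F$ vanishes on $\X^0$. For $n\geq1$ and $\alpha(B)<\infty$, the finite complex measure $F\lambda_n$ on $B^n$ vanishes on all product sets, by symmetry, and hence identically. Letting $B\uparrow\X$ gives $F=0$.

In the other models, let $\varphi=\sum_{i=1}^\ell t_i\one_{B_i}$ with $t_i\in\R$ and $\alpha(B_i)<\infty$. The function $\zeta\mapsto\E[F\e^{\mathrm i\zeta\omega(\varphi)}]$ is holomorphic in a strip around $\R$ and its Taylor series at $0$ is zero. So it vanishes at $\zeta=1$. By uniqueness of Fourier transforms, $F$ integrates to zero over every event determined by $\omega(B_1),\dots,\omega(B_\ell)$. Such events form an algebra, which generates the $\sigma$-algebra because $\alpha$ is $\sigma$-finite. Thus $F=0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:fock}, \ref{thm:gamma} and \ref{thm:pascal}]
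The operators $T_j$ commute with derivatives in $u$, so Lemma~\ref{lem:action} can be iterated. This reverses the order of the factors:
\begin{equation}\label{eq:word}
 T_{j_1}(\varphi_1)\cdots T_{j_n}(\varphi_n)\cE_u=L_{j_n}(\varphi_n)\cdots L_{j_1}(\varphi_1)\cE_u.
\end{equation}
Let $\Delta$ stand for a derivative at the origin, $\Delta=\partial_{\varphi_1}\cdots\partial_{\varphi_n}|_{u=0}$ with $n\geq0$. As $L_0(\varphi)=\partial_\varphi$, two special cases of \eqref{eq:word} are
\begin{equation}\label{eq:taylor}
 \Delta\cE=k^+(\varphi_1)\cdots k^+(\varphi_n)\Psi,\qquad T_j(\varphi)\Delta\cE=\Delta L_j(\varphi)\cE.
\end{equation}

\emph{Domain and vacuum.} In Fock space, $\Delta\cE=n!\,\varphi_1\otimes_{\mathrm s}\cdots\otimes_{\mathrm s}\varphi_n$. In the other models, $\Delta\cE$ equals $h'(0)^n\omega(\varphi_1)\cdots\omega(\varphi_n)$ plus a polynomial of lower degree, and $h'(0)\neq0$. In each case the vectors $\Delta\cE$ span $\cD$. By the product rule, and since $\cC$ is an algebra, $\Delta L_j(\varphi)\cE$ is a linear combination of such vectors. So \eqref{eq:taylor} and Lemma~\ref{lem:dense} give (i) and (vi). Property (ii) is clear, and (v) follows from Lemmas~\ref{lem:kernel} and~\ref{lem:action} with $u=z=0$.

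\emph{Commutation relations.} In the bracket of two first-order operators the second derivatives cancel, and we are left with
\begin{align*}
 [L_k(\theta),L_j(\varphi)]&=(j-k)\,\partial_{\varphi\theta u^{j+k-1}}+\tfrac12\bigl(j(j-1)-k(k-1)\bigr)\,\alpha(\varphi\theta u^{j+k-2})\\
 &=(j-k)\,L_{j+k-1}(\varphi\theta).
\end{align*}
By \eqref{eq:word}, $[T_j(\varphi),T_k(\theta)]\Delta\cE=\Delta[L_k(\theta),L_j(\varphi)]\cE$. Together with \eqref{eq:taylor} this proves \eqref{eq:comm}.

\emph{Adjointness.} Apply $L_j(\varphi)$, in the variable $z$, to Lemma~\ref{lem:kernel}. The result is
\[
 \la\cE_u,T_j(\varphi)\cE_z\ra=\alpha\Bigl(\frac{\varphi\,\gamma_j}{1-\bar uz}\Bigr)\la\cE_u,\cE_z\ra,\qquad(\gamma_0,\gamma_1,\gamma_2)=\Bigl(\bar u,\ \frac{1+\bar uz}2,\ z\Bigr).
\]
Exchanging $u$ with $z$ and taking the complex conjugate turns $\gamma_{2-j}$ into $\gamma_j$. Hence $\la\cE_u,T_j(\varphi)\cE_z\ra=\la T_{2-j}(\bar\varphi)\cE_u,\cE_z\ra$. Taking derivatives at the origin in $u$ and in $z$, along real parameters, proves \eqref{eq:adj}.

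\emph{Orthogonal polynomials.} For disjoint $B_i$ and $u=\sum_it_i\one_{B_i}$, formula \eqref{eq:E} becomes $\cE_u(\omega)=\prod_iG_{t_i}(\omega(B_i);\alpha(B_i))$. Apply $\partial_{t_1}^{n_1}\cdots\partial_{t_\ell}^{n_\ell}$ at $t=0$ and use \eqref{eq:taylor}, \eqref{eq:gen} and \eqref{eq:q}.
\end{proof}

\begin{remark}
We have worked with functions rather than equivalence classes. This is harmless: if $F\in\cD$ vanishes almost everywhere, then \eqref{eq:adj} gives $\|T_j(\varphi)F\|^2=\la T_{2-j}(\bar\varphi)T_j(\varphi)F,F\ra=0$.

The proof also shows that the three representations are unitarily equivalent. The map that sends $\Delta\cE$ in one model to $\Delta\cE$ in another preserves scalar products by Lemma~\ref{lem:kernel}, and it intertwines the operators by \eqref{eq:taylor}.
\end{remark}

\subsection{Unitaries. Proof of Theorems~\ref{thm:group} and \ref{thm:bch}}\label{sec:unitary}
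We return to Fock space. By Lemma~\ref{lem:action}, exponentiating an operator amounts to solving a differential equation for $u$. The idea of differentiating along the M\"obius flow is taken from \cite[Section~5]{FJW2}. Here it also yields essential skew-adjointness, by the device used for Stone's theorem in \cite[Section~VIII.4]{RS}. We use the basic criterion \cite[Section~VIII.2]{RS}: a densely defined skew-symmetric operator $A$ is essentially skew-adjoint if $\ker(A^*\pm1)=\{0\}$.

\begin{proof}[Proof of Theorem~\ref{thm:group}]
The definition of $k^0$ gives, for $\psi\in\cC$, the pointwise identity
\begin{equation}\label{eq:k0}
 \e^{k^0(\psi)}\cE_u=\e^{\alpha(\psi)/2}\,\cE_{\exp(\psi)u},
\end{equation}
which contains \eqref{eq:rot}. The operator $A=k^+(\xi)-k^-(\xi)$ is skew-symmetric on $\cD$; let $\bar A$ be its closure. For $\|u\|_\infty<1$, the vector $\cE_u$ lies in the domain of $\bar A$ and
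\begin{equation}\label{eq:A}
 \bar A\cE_u=\partial_{\xi-\bar\xi u^2}\cE_u-\alpha(\bar\xi u)\cE_u.
\end{equation}
Indeed, call the right side $R_u$. The maps $\zeta\mapsto\cE_{\zeta u}$ and $\zeta\mapsto R_{\zeta u}$ are holomorphic in a disk of radius greater than $1$. By \eqref{eq:taylor}, $A$ sends the Taylor polynomials of the first to those of the second, and both sequences converge at $\zeta=1$.

For $t\in\R$ put
\[
 a_t=z\cosh(t|\xi|)+\frac{\xi}{|\xi|}\sinh(t|\xi|),\qquad b_t=\cosh(t|\xi|)+z\frac{\bar\xi}{|\xi|}\sinh(t|\xi|),\qquad z_t=\frac{a_t}{b_t}.
\]
Then $\operatorname{Re}b_t\geq1-\|z\|_\infty$ and $|b_t|^2-|a_t|^2=1-|z|^2$, so $\|z_t\|_\infty<1$. From $\dot a_t=\xi b_t$ and $\dot b_t=\bar\xi a_t$ we get $\dot z_t=\xi-\bar\xi z_t^2$ and $\frac{\dd}{\dd t}\log b_t=\bar\xi z_t$, with derivatives in the supremum norm. By \eqref{eq:A}, the curve
\[
 \Phi_t=\e^{-\alpha(\log b_t)}\,\cE_{z_t}
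\]
solves $\dot\Phi_t=\bar A\Phi_t$ with $\Phi_0=\cE_z$. In particular, its norm is constant.

Suppose that $A^*y=\pm y$. Then $\la y,\Phi_t\ra=\e^{\pm t}\la y,\cE_z\ra$. The left side is bounded on $\R$, so $\la y,\cE_z\ra=0$. As $z$ is arbitrary, $y\perp\cD$ and hence $y=0$. Thus $\bar A$ is skew-adjoint. Finally $\e^{-t\bar A}\Phi_t$ has derivative zero, so $\e^{\bar A}\cE_z=\Phi_1$. This is \eqref{eq:group}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bch}]
By linearity we may take $f=\Delta\cE$. For $t\in[0,1]$ and small $u$, let
\[
 H_t(u)=\e^{-\alpha(\log(1+t\bar vu))}\,\cE_{u/(1+t\bar vu)}.
\]
Lemma~\ref{lem:action} with $j=2$ gives $\partial_tH_t=-k^-(v)H_t$, and the same equation holds for $\Delta H_t$. By the chain rule, $\Delta H_t$ is a polynomial in $t$ with coefficients in $\cD$ and constant term $f$. Comparing coefficients shows that the series $\e^{-k^-(v)}f$ terminates and equals $\Delta H_1$.

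Next, $\e^{k^0(w)}$ preserves $\cD$ and acts on $\cE_u$ by \eqref{eq:k0}. By \eqref{eq:word} and Taylor's formula for polynomials, $\e^{k^+(v)}\cE_u=\cE_{u+v}$ pointwise. At each point of $\X^n$ these two operators are finite linear combinations of evaluations, so they commute with $\Delta$. Since $\e^w=1-|v|^2$, we have
\[
 v+\frac{\e^wu}{1+\bar vu}=\frac{u+v}{1+\bar vu}.
\]
Therefore, by \eqref{eq:group} and the boundedness of $\e^{\bar A}$,
\begin{align*}
 \e^{k^+(v)}\e^{k^0(w)}\e^{-k^-(v)}f
 &=\Delta\Bigl(\e^{\alpha(w)/2-\alpha(\log(1+\bar vu))}\,\cE_{(u+v)/(1+\bar vu)}\Bigr)\\
 &=\Delta\bigl(\e^{\bar A}\cE_u\bigr)=\e^{\bar A}f.
\end{align*}
It remains to check convergence in norm. For any vector $\Delta\cE$, the series $\sum_m\zeta^mk^+(v)^m\Delta\cE/m!$ is the Taylor series of $\zeta\mapsto\Delta\cE_{u+\zeta v}$. This map is holomorphic for $|\zeta|\,\|v\|_\infty<1$, and $\|v\|_\infty<1$. So the series converges absolutely at $\zeta=1$.
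\end{proof}

\begin{thebibliography}{99}

\bibitem{ADS}
L.~Accardi, A.~Dhahri, and M.~Skeide, \emph{Extending the set of quadratic exponential vectors}, arXiv:0812.0089, 2008.

\bibitem{AFS}
L.~Accardi, U.~Franz, and M.~Skeide, \emph{Renormalized squares of white noise and other non-Gaussian noises as L\'evy processes on real Lie algebras}, Comm. Math. Phys. \textbf{228} (2002), 123--150.

\bibitem{Bargmann}
V.~Bargmann, \emph{Irreducible unitary representations of the Lorentz group}, Ann. of Math. (2) \textbf{48} (1947), 568--640.

\bibitem{Boukas}
A.~Boukas, \emph{An example of a quantum exponential process}, Monatsh. Math. \textbf{112} (1991), 209--215.

\bibitem{FKS}
P.~Feinsilver, J.~Kocik, and R.~Schott, \emph{Representations of the Schr\"odinger algebra and Appell systems}, arXiv:math-ph/0008035, 2000.

\bibitem{FJW2}
S.~Floreani, S.~Jansen, and S.~Wagner, \emph{Intertwinings for continuum particle systems: an algebraic approach}, SIGMA \textbf{20} (2024), Paper 046; arXiv:2311.08763.

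\bibitem{FJW}
S.~Floreani, S.~Jansen, and S.~Wagner, \emph{Representations of the $su(1,1)$ current algebra and probabilistic perspectives}, arXiv:2402.07493, version of 12 February 2024.

\bibitem{GKRV}
C.~Giardin\`a, J.~Kurchan, F.~Redig, and K.~Vafayi, \emph{Duality and hidden symmetries in interacting particle systems}, J. Stat. Phys. \textbf{135} (2009), 25--55.

\bibitem{KSSU}
Y.G.~Kondratiev, J.L.~da Silva, L.~Streit, and G.F.~Us, \emph{Analysis on Poisson and gamma spaces}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{1} (1998), 91--117.

\bibitem{KL}
Y.G.~Kondratiev and E.~Lytvynov, \emph{Operators of gamma white noise calculus}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{3} (2000), 303--335.

\bibitem{Lyt03}
E.~Lytvynov, \emph{Polynomials of Meixner's type in infinite dimensions---Jacobi fields and orthogonality measures}, J. Funct. Anal. \textbf{200} (2003), 118--149.

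\bibitem{Lyt04}
E.~Lytvynov, \emph{The square of white noise as a Jacobi field}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{7} (2004), 619--629.

\bibitem{RS}
M.~Reed and B.~Simon, \emph{Methods of modern mathematical physics. I. Functional analysis}, revised ed., Academic Press, New York, 1980.

\bibitem{Sniady}
P.~\'Sniady, \emph{Quadratic bosonic and free white noises}, Comm. Math. Phys. \textbf{211} (2000), 615--628.

\end{thebibliography}

\end{document}
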